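# An elementary proof of the Lehrer–Zhang second fundamental theorem for the orthogonal group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lehrer and Zhang proved that the kernel of the action of the Brauer algebra $B_r(n)$ on orthogonal tensor space is generated by one explicit quasi-idempotent $E$. We give a short proof from the definitions, using no representation theory and no theorem of invariant theory. The proof of generation works over every commutative ring in which $\lfloor (n+1)/2\rfloor!$ is invertible. For fields of odd characteristic this condition is sharp, which corrects a published extension of the theorem.

## 1. Statement and previous work

Fix $n\ge1$ and put
$$m=n+1,\qquad a=\lfloor m/2\rfloor,\qquad b=m-a .$$
Let $K$ be a commutative ring, and let $V=K^n$ have orthonormal basis $v_1,\dots,v_n$.

A *diagram* is a perfect matching of $\Omega=T\sqcup T'$, where $T=\{1,\dots,r\}$ is the top row and $T'=\{1',\dots,r'\}$ is the bottom row. An edge within one row is an *arc*, and any other edge is a *through edge*. The Brauer algebra $B_r=B_r(n)$ has the diagrams as a $K$-basis. The product $D_1D_2$ is formed by placing $D_1$ above $D_2$ and replacing each closed loop by a factor $n$.

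The diagrams without arcs form the group $\mathrm{Sym}_r$. The diagram $e_{i,j}$ has arcs $\{i,j\}$, $\{i',j'\}$ and edges $\{k,k'\}$ for $k\ne i,j$. We embed $B_{r-1}$ in $B_r$ by adding the edge $\{r,r'\}$. Let
$$\nu:B_r\to\operatorname{End}_{\mathrm O(V)}(V^{\otimes r})$$
be Brauer's homomorphism [1], recalled in §2, and let $N_r$ be its kernel.

Put $H=\mathrm{Sym}\{1,\dots,a\}\times\mathrm{Sym}\{a+1,\dots,m\}$ and
$$F=\sum_{h\in H}\operatorname{sgn}(h)\,h,\qquad e(j)=e_{a,a+1}\,e_{a-1,a+2}\cdots e_{a-j+1,a+j},$$
with $e(0)=1$. The Lehrer–Zhang element is
$$E=\sum_{j=0}^{a}\frac{(-1)^j}{(j!)^2\,(a-j)!\,(b-j)!}\;F\,e(j)\,F\ \in B_m .$$
Its nonzero coefficients in the diagram basis are $\pm1$ (Lemma 4), so it is defined over every $K$.

**Theorem A** (Lehrer–Zhang [9, Theorem 4.3]). *Let $K$ be a field of characteristic zero. Then $E^2=a!\,b!\,E$. If $r\le n$, then $\nu$ is an isomorphism. If $r\ge n+1$, then $N_r$ is the two-sided ideal of $B_r$ generated by $E$.*

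### Previous proofs

The original proof [9] starts from the classical second fundamental theorem. It introduces families $E_i$ and $E_{ij}$ of elements of the kernel, and shows by recursive computations that they are annihilated by contractions. It then compares the ideals they generate, using the decomposition of symmetric group algebras and Pieri's rule. It also covers characteristic greater than $2(n+1)$.

The simplest earlier proof that I know is Lehrer and Zhang's second one [10], which uses the Brauer category and also covers characteristic at least $n+2$; see also [11]. It removes the $E_{ij}$. It still needs classical invariant theory, the annihilation theorem for the $E_i$, and the ideal structure of the symmetric group algebra.

Hu and Xiao [8] use an integral basis of the kernel, due to Doty and Hu, to show that $E_0,\dots,E_a$ together generate $N_r$ in characteristic other than $2$. They then use seminormal and Murphy bases to pass to the single element $E=E_a$. Bowman, Enyang and Goodman [2] describe the kernel by integral cellular bases.

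### What is new

We prove the following, and deduce Theorem A.

**Theorem B.** *Over every commutative ring $K$, we have $E^2=a!\,b!\,E$, and $N_r=0$ for $r\le n$. If $a!$ is invertible in $K$, then $E$ generates $N_r$ for every $r\ge n+1$.*

Generation takes three steps.

1. The kernel is spanned by determinants, called minors. This follows from the rearrangement inequality.
2. A minor in $B_r$ with $r>m$ has a spare edge. Removing it reduces the problem to $r=m$.
3. In $B_m$, every minor is a linear combination of the elements $\sigma E\tau$ with $\sigma,\tau\in\mathrm{Sym}_m$. This follows from one linear relation among minors and a double count.

The main simplification is the third step. It replaces both the annihilation computations and the representation theory of the symmetric group. The first step removes the dependence on classical invariant theory. No cited result is used in any proof below.

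The argument also finds the exact range of odd characteristics.

**Theorem C.** *Let $K$ be a field of odd characteristic $p$. Then $E$ generates $N_r$ for every $r\ge n+1$ if and only if $p>\lfloor (n+1)/2\rfloor$.*

Generation by $E$ in every odd characteristic was suggested in [9, Remark 9.5] and is stated as the main theorem of [8]. Theorem C shows that this statement is false. Section 5 includes a counterexample, with $n=5$ and $p=3$, that can be checked by hand.

### Credit for the ingredients

The statement of the first step is the multilinear form of the classical second fundamental theorem; for its formulation by diagrams see Gavarini [6]. Our proof adapts the idea of Sturmfels and Sullivant [12], who use Dilworth's theorem to reprove Conca's Gröbner basis theorem for symmetric minors [3]. The associated basis of matchings appears in [5]. The second step is the usual bending of a string, as in [10]. The linear relation in the third step is a Garnir (or Plücker) relation, and the double count proves a case of Gottlieb's theorem on inclusion matrices [7].

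## 2. Colourings and minors

A *colouring* is a map $c:\Omega\to\{1,\dots,n\}$. A diagram *respects* $c$ if the two ends of each edge have the same colour.

Colourings index the matrix entries of an endomorphism of $V^{\otimes r}$: the top colours give the row and the bottom colours give the column. By definition, the $c$-entry of $\nu(D)$ is $1$ if $D$ respects $c$, and $0$ otherwise. Thus permutations permute the tensor factors, and $e_{i,j}$ acts by contraction. For $x=\sum_D x_DD$ we therefore have
$$x\in N_r\iff \sum_{D\text{ respects }c}x_D=0\quad\text{for every colouring }c. \tag{1}$$
This condition does not refer to the division of $\Omega$ into rows.

The group $\mathrm{Sym}(\Omega)$ acts linearly on $B_r$ by relabelling vertices. We write this action as $g\cdot x$. Multiplication by a permutation diagram on the left or right is a relabelling of the top or bottom row, respectively. For $S\subseteq\Omega$ put
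$$A_S=\sum_{g\in\mathrm{Sym}(S)}\operatorname{sgn}(g)\,g .$$

Let $\{s_1,t_1\},\dots,\{s_m,t_m\}$ be distinct edges of a diagram $D$. Let $D_0$ be the set of its other $r-m$ edges, and put $S=\{s_1,\dots,s_m\}$. We call
$$A_S\cdot D=\sum_{\pi\in\mathrm{Sym}_m}\operatorname{sgn}(\pi)\,\Big(\big\{\{s_1,t_{\pi(1)}\},\dots,\{s_m,t_{\pi(m)}\}\big\}\cup D_0\Big) \tag{2}$$
a *minor*. It is a determinant with rows $s_k$ and columns $t_k$. So it is alternating in the $s_k$, alternating in the $t_k$, and unchanged when the two lists are interchanged. There are no minors when $r\le n$.

## 3. The three steps

**Lemma 1.** *Over every $K$, the minors span $N_r$. In particular, $N_r=0$ for $r\le n$.*

*Proof.* Any colouring gives the same colour to two of the $n+1$ vertices $s_k$ in (2). Interchanging these two vertices cancels in pairs the terms that respect the colouring. So every minor lies in $N_r$.

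For the converse, number the vertices $1,\dots,2r$ and write each edge as $(i,j)$ with $i<j$. The *weight* of a matching is the sum of the products $ij$ over its edges. We use the inequality
$$ij+kl>il+kj\qquad\text{for } i<k,\ j<l. \tag{3}$$
Partially order the edges by setting $(i,j)\prec(k,l)$ if $i<k$ and $j<l$. Two disjoint edges are incomparable exactly when one is nested inside the other.

A set of integers of even size has exactly one perfect matching whose edges are pairwise nested: join the least element to the greatest, and continue inwards. Every other perfect matching has edges $(i,j)\prec(k,l)$. By (3), replacing them with $\{i,l\}$ and $\{k,j\}$ lowers the weight. Hence the nested matching is the unique lightest one.

Now let $0\ne x\in N_r$, and let $D$ be a heaviest diagram with $x_D\neq0$. We claim that $D$ contains a chain of $m$ edges.

Suppose not. Colour both ends of each edge of $D$ by the number of edges in a longest chain of $D$ ending at that edge. This gives a colouring $c$ with values in $\{1,\dots,n\}$. Edges of the same colour are incomparable, so $D$ restricts to the nested matching on each colour class. Every other diagram respecting $c$ is therefore strictly heavier than $D$, and has coefficient zero in $x$. Then (1) gives $x_D=0$, a contradiction.

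So $D$ contains edges $(s_1,t_1)\prec\dots\prec(s_m,t_m)$. Form the minor (2). By (3), undoing an inversion of $\pi$ raises the weight, so this minor is $D$ plus a combination of strictly lighter diagrams. Subtracting $x_D$ times the minor from $x$ removes $D$ and changes only the coefficients of lighter diagrams. There are finitely many diagrams, so repeating this reduces $x$ to $0$. ∎

**Lemma 2.** *If $r>m$, every minor in $B_r$ lies in the ideal generated by a minor in $B_{r-1}$.*

*Proof.* Let $X$ be the minor (2). Since $r>m$, the set $D_0$ contains an edge, and this edge belongs to every diagram in $X$. After multiplying $X$ on both sides by permutations, we may assume that the edge is
$$\{r,r'\},\qquad \{r-1,r\},\qquad\text{or}\qquad \{(r-1)',r'\}.$$
Delete it together with its ends. In the second case, rename the vertex $r'$ as $r-1$. In the third, rename $r$ as $(r-1)'$. The result $X'$ again has the form (2), so it is a minor in $B_{r-1}$. Stacking diagrams gives, in the three cases,
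$$X=X',\qquad X=e_{r-1,r}\,X',\qquad X=X'\,e_{r-1,r},$$
with no closed loops. ∎

For the third step let $r=m$, so that $|\Omega|=2m$. Write $\mathbf 1$ for the identity diagram. For each $m$-subset $S\subset\Omega$, choose $g\in\mathrm{Sym}(\Omega)$ with $gT=S$, and put
$$\Delta_S=\operatorname{sgn}(g)\;g\cdot(A_T\cdot\mathbf 1)=\operatorname{sgn}(g)\;A_S\cdot(g\cdot\mathbf 1).$$
This does not depend on $g$, because $A_T\cdot\mathbf 1$ is alternating in both $T$ and $T'$. By construction and (2),
$$g\cdot\Delta_S=\operatorname{sgn}(g)\,\Delta_{gS}\quad\text{for all } g\in\mathrm{Sym}(\Omega),\qquad\quad \Delta_{\Omega\setminus S}=\pm\Delta_S, \tag{4}$$
and every minor in $B_m$ is $\pm\Delta_S$ for some $S$.

For every $(m+1)$-subset $Y\subseteq\Omega$ we have
$$\sum_{y\in Y}\Delta_{Y\setminus\{y\}}=0 . \tag{5}$$
To see this, fix an $m$-subset $S\subset Y$ and write $\Delta_S=\pm A_S\cdot D$. Splitting $\mathrm{Sym}(Y)$ into left cosets of $\mathrm{Sym}(S)$ and using (4) shows that the sum is $\pm A_Y\cdot D$. Since $D$ has only $m$ edges, one of them has both ends in $Y$. Transposing these ends fixes $D$, so the terms of $A_Y\cdot D$ cancel in pairs.

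The *type* of $S$, or of $\Delta_S$, is the number $|S\cap T|$.

**Lemma 3.** *If $a!$ is invertible in $K$, every $\Delta_S$ is a linear combination of those of type $a$.*

*Proof.* Let $L$ be the span of those of type $a$. By taking complements, it suffices to treat types $i\le a$. We use downward induction on $i$.

Let $i<a$, and assume that $L$ contains all $\Delta_S$ of type $i+1$. Consider a set $P\cup Z$ of type $i$, where $P\subseteq T$ and $Z\subseteq T'$. For each $i$-subset $R\subseteq T$, let $f(R)$ be the class of $\Delta_{R\cup Z}$ in $B_m/L$. We must show that $f(P)=0$.

For an $(i+1)$-subset $U\subseteq T$, apply (5) to $Y=U\cup Z$. The terms with $y\in Z$ have type $i+1$, so
$$\sum_{u\in U}f(U\setminus\{u\})=0 . \tag{6}$$
Since $2i+1\le m$, we can choose $Q\subseteq T\setminus P$ with $|Q|=i+1$. Let $z_k$ be the sum of $f(R)$ over the $i$-subsets $R\subset P\cup Q$ with $|R\cap P|=k$. Thus $z_{-1}=0$ and $z_i=f(P)$.

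Fix $0\le k\le i$, and sum (6) over the $(i+1)$-subsets $U\subseteq P\cup Q$ with $|U\cap P|=k$. A set $R$ counted in $z_k$ lies in $k+1$ such sets $U$, obtained by adding an element of $Q$. A set counted in $z_{k-1}$ lies in $i+1-k$ of them, obtained by adding an element of $P$. Hence
$$(k+1)\,z_k+(i+1-k)\,z_{k-1}=0 .$$
Each $k+1\le a$ is invertible, so $z_0=z_1=\dots=z_i=0$. ∎

## 4. Proof of Theorems A and B

It remains to recognise $E$ as a minor of type $a$. This observation is from [9, Proposition 4.4]; we include the proof.

**Lemma 4.** *Let $S=\{1,\dots,a\}\cup\{(a+1)',\dots,m'\}$. Then $E=A_S\cdot\mathbf 1$. The part of $E$ supported on permutations is $F$, and $hE=\operatorname{sgn}(h)E$ for $h\in H$.*

*Proof.* Work over $\mathbb Q$ and put $X=A_S\cdot\mathbf 1$. Since $X$ is alternating in $S$ and in its complement, $hXh'=\operatorname{sgn}(hh')X$ for $h,h'\in H$.

Call the first $a$ columns the left side and the other $b$ columns the right side. By (2), the diagrams in $X$ are those in which every arc joins the two sides and every through edge stays on one side. Let $X_j$ be the part of $X$ with $j$ top arcs.

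A diagram in $X_j$ has $j$ top arcs, $j$ bottom arcs, $a-j$ left through edges and $b-j$ right through edges. These diagrams therefore form one orbit of $H\times H$, acting on the two rows. The stabiliser of a diagram permutes each of the four families arbitrarily, so it has order $(j!)^2(a-j)!\,(b-j)!$.

The diagram $e(j)$ lies in this orbit. It is obtained from $\mathbf 1$ by the transpositions of $a+1-k$ with $(a+k)'$ for $1\le k\le j$, all of which lie in $\mathrm{Sym}(S)$. So its coefficient in $X$ is $(-1)^j$, and that of $h\,e(j)\,h'$ is $(-1)^j\operatorname{sgn}(hh')$. Summing over $h$ and $h'$ gives
$$(-1)^jF\,e(j)\,F=(j!)^2(a-j)!\,(b-j)!\;X_j .$$
Hence $E=\sum_jX_j=X$ and $X_0=F$. ∎

**Proof of Theorem B.** Lemma 1 gives $N_r=0$ for $r\le n$.

Let $r\ge m$, and suppose that $a!$ is invertible. By Lemma 4, $E$ is a minor, so $E\in N_r$. By Lemmas 1 and 2, $N_r$ is generated by the minors in $B_m$. By Lemma 3, it is generated by the $\Delta_S$ of type $a$. Any two sets of type $a$ differ by permutations of the two rows. So by (4) and Lemma 4, each of these generators is $\pm\sigma E\tau$ with $\sigma,\tau\in\mathrm{Sym}_m$. Thus $E$ generates $N_r$.

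For the formula for $E^2$, let $K$ be arbitrary, and let $D\in B_m$ be a diagram that is not a permutation. It has a top arc, and this arc belongs to every diagram in $DE\in N_m$. Delete the arc and rename the remaining vertices. Any colouring of them extends by giving both ends of the arc the colour $1$. So by (1) the resulting element lies in $N_{m-1}=0$. The same argument applies to $ED$ with a bottom arc. Hence
$$DE=ED=0\qquad\text{for every diagram } D\in B_m \text{ that is not a permutation}. \tag{7}$$
Lemma 4 now gives $E^2=FE=|H|\,E=a!\,b!\,E$. ∎

**Proof of Theorem A.** Only the surjectivity of $\nu$ for $r\le n$ remains. This is part of Brauer's theorem [1], which [9] quotes. For completeness, here is a direct proof.

Let $\varphi\in\operatorname{End}_{\mathrm O(V)}(V^{\otimes r})$ have matrix entries $\varphi(c)$. Then the tensor
$$\theta=\sum_c\varphi(c)\bigotimes_{\omega\in\Omega}v_{c(\omega)}$$
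is $\mathrm O(V)$-invariant. Invariance under signed permutations of the basis shows that $\varphi(c)$ is unchanged by permuting the colours, and vanishes if some colour occurs an odd number of times.

Since $r\le n$, each diagram $D$ respects a colouring $c_D$ that gives its edges distinct colours. No other diagram respects $c_D$. After subtracting $\sum_D\varphi(c_D)\nu(D)$, we may therefore assume that $\varphi(c)=0$ whenever each colour used by $c$ occurs exactly twice.

Suppose that $\varphi\neq0$, and choose $c$ with $\varphi(c)\ne0$ using as many colours as possible. Every colour occurs an even number of times, and some colour $k$ occurs at least four times. So fewer than $r$ colours are used, and some colour $l$ is unused. Obtain $c'$ from $c$ by recolouring one vertex from $k$ to $l$.

The rotations of the $(v_k,v_l)$-plane with cosine $(1-t^2)/(1+t^2)$ and sine $2t/(1+t^2)$, for $t\in\mathbb Q$, fix $\theta$. Differentiating at $t=0$ shows that the derivation $v_k\mapsto v_l$, $v_l\mapsto-v_k$ kills $\theta$. Taking the coefficient at $c'$ gives
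$$\varphi(c)=\sum_{c''}\varphi(c''),$$
where $c''$ runs over the colourings obtained from $c'$ by recolouring one further vertex from $k$ to $l$. Each $c''$ uses more colours than $c$, so the right side is zero. This contradiction proves surjectivity. ∎

## 5. Sharpness

This section is not needed for Theorems A and B. We begin with a counterexample that does not depend on the spanning results above.

**Example.** Let $n=5$ and $r=6$, and let $K$ have characteristic $3$. The group $G=\mathrm{PGL}_2(\mathbb F_5)$, of order $120$, acts sharply $3$-transitively on the six points of the projective line. Regard it as a subgroup of $\mathrm{Sym}_6$. Define a linear form $\mu$ on $B_6$ by $\mu(g)=\operatorname{sgn}(g)$ for $g\in G$, and $\mu(D)=0$ for all other diagrams.

If either of the diagrams $D_1,D_2$ has an arc, then $D_1ED_2$ involves no permutations, so $\mu(D_1ED_2)=0$. For permutations $\sigma,\tau$, the permutation part of $\sigma E\tau$ is $\sigma F\tau$. Up to sign, this is the signed sum of all permutations carrying one given $3$-set onto another. Exactly $6$ of them lie in $G$, so $\mu(\sigma E\tau)=\pm6=0$. Thus $\mu$ vanishes on the ideal generated by $E$.

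On the other hand, consider the minor $A_{\{1,2',3',4',5',6'\}}\cdot\mathbf 1\in N_6$, which is the element $E_1$ of [9]. Its permutation part is $\sum_{g(1)=1}\operatorname{sgn}(g)\,g$. So $\mu$ takes the value $120/6=20\neq0$ on it, and $E$ does not generate $N_6$.

A related failure in positive characteristic, for annihilators of permutation modules, was found by Doty and Nyman [4].

**Proof of Theorem C.** If $p>a$, apply Theorem B. Suppose that $p\le a$. We show that $E$ does not generate $N_m$.

Write $m=k+2q$ with $k\in\{2p,2p+1\}$ and $q\ge0$, so that $a=p+q$. Put $d=e_{k+1,k+2}\,e_{k+3,k+4}\cdots e_{m-1,m}$, with $d=\mathbf 1$ if $q=0$. On the Brauer algebra $B_m$ over $\mathbb Z$, define a linear form $\lambda$ by $\lambda(\pi d)=\operatorname{sgn}(\pi)$ for $\pi\in\mathrm{Sym}_k$, and $\lambda(D)=0$ for all other diagrams.

We have $\lambda(\Delta_S)=0$ unless $S$ contains exactly one end of each arc of $d$. In that case let $i=|S\cap\{1,\dots,k\}|$, so that $S$ has type $i+q$. Every value $0\le i\le k$ occurs.

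The diagram $\pi d$ occurs in $\Delta_S$ exactly when $\pi$ joins those $i$ top vertices to the $i$ vertices of $\{1',\dots,k'\}\setminus S$. Such permutations form one coset of a subgroup $\mathrm{Sym}_i\times\mathrm{Sym}_{k-i}$ acting on the top row. Under this subgroup, both $\operatorname{sgn}(\pi)$ and the coefficient of $\pi d$ in $\Delta_S$ change by the sign character. Hence
$$\lambda(\Delta_S)=\pm\, i!\,(k-i)! .$$
This has three consequences.

1. The integer $\lambda(\Delta_S)$ is divisible by $p$ for every $S$, since $\max(i,k-i)\ge p$.
2. It is divisible by $p^2$ when $S$ has type $a$, since then $i=p$ and $k-i\ge p$.
3. It is not divisible by $p^2$ for a set $S_0$ with $i=2p-1$, since then $k-i\le2<p$.

Suppose that $E$ generates $N_m$ over $K$. By (7), the ideal generated by $E$ is spanned by the elements $\sigma E\tau$, that is, by the $\Delta_S$ of type $a$. So $\Delta_{S_0}$ lies in their span over $K$, and hence over $\mathbb F_p$. Lifting the coefficients to integers $u_S$ gives
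$$\Delta_{S_0}=\sum_{S\text{ of type }a}u_S\,\Delta_S+p\,y$$
for some integral combination $y$ of diagrams.

Applying $\nu$ over $\mathbb Z$ gives $\nu(y)=0$. By Lemma 1 over $\mathbb Z$, the element $y$ is an integral combination of minors, so $p$ divides $\lambda(y)$ by the first consequence. By the second, $p^2$ then divides $\lambda(\Delta_{S_0})$. This contradicts the third. ∎
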